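\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

\title[Planar SDEs with a spinning singularity]{Brownian filtrations and strong solvability for planar SDEs with a spinning singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

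\begin{document}

\begin{abstract}
Cox and Robinson showed that the SDE for tangential motion from the origin has a unique weak solution and no strong solution, and that the solution nevertheless generates a Brownian filtration. We extend this theorem in two directions. First, we prove it when the line of motion makes any fixed non-zero angle with the radius. For small angles the origin is recurrent, and the driving noise misses an independent rotation in each of infinitely many excursions. The filtration is still Brownian, although this can fail at angle zero. Second, for tangential motion driven by a multidimensional noise through a locally Lipschitz field, we show that the obstruction to strong existence is a closed group of rotations. We compute this group for all scale-invariant fields, and obtain an optimal feedback control whose existence Cox and Robinson left open.
\end{abstract}

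\maketitle

\section{Introduction}

Identify $\RR^2$ with $\CC$, and write $\hat x=x/|x|$ for $x\ne0$ and $\hat0=1$. This paper concerns two families of planar martingales whose Markovian diffusion coefficient is singular at the origin. The first is driven by a real Brownian motion $B$ and has a parameter $\lambda\in[0,1]$:
\begin{equation}\label{eq:spiral}
 \D X_t=\bigl(\lambda+i\sqrt{1-\lambda^2}\bigr)\hat X_t\,\D B_t,\qquad X_0=x.
\end{equation}
Take $x=0$. For $\lambda=0$ the motion is tangential, and weak existence is due to Larsson and Ruf \cite{LR}. The main theorem of Cox and Robinson \cite[Theorem 1.1]{CR} says that this solution is unique in law and strong Markov, that $B$ misses exactly one uniformly distributed angle, and that the natural filtration of $X$ is Brownian. For $\lambda\in(0,1)$ they prove that there is no strong solution and that the law is unique until the first return to the origin \cite[Theorem 1.2]{CR}. That return is instantaneous when $\lambda>1/\sqrt2$, and they do not determine the filtration for any $\lambda>0$. Here we extend all parts of their main theorem to every $\lambda<1$.

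The second family keeps the motion tangential but takes $B$ to be $m$-dimensional:
\begin{equation}\label{eq:tangential}
 \D X_t=i\hat X_t\,\gamma(X_t)\cdot\D B_t,\qquad X_0=0.
\end{equation}
Here $\gamma$ maps $\CC$ to the unit sphere of $\RR^m$ and is locally Lipschitz on $\CC\setminus\{0\}$. The choice $m=1$, $\gamma=1$ gives \eqref{eq:spiral} with $\lambda=0$. Strong solvability of equations of this form is posed as an open problem in \cite[Section 4.2]{CR}.

\subsection{Main results}

Our principal result is the Brownian property in the following theorem.

\begin{theorem}\label{thm:intro1}
Let $\lambda\in(0,1)$ and $x=0$. The SDE \eqref{eq:spiral} has a weak solution, unique in law on all of $[0,\infty)$, and no strong solution. Moreover,
\begin{itemize}
\item $X$ generates a Brownian filtration, and a generic Brownian motion of this filtration generates it;
\item $B$ determines each excursion of $X$ from the origin up to a rotation, and given $B$ these rotations are independent and uniform;
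\item $X$ is strong Markov.
\end{itemize}
\end{theorem}

The range of $\lambda$ cannot be enlarged: both uniqueness in law and the Brownian property fail at $\lambda=1$ (Section~\ref{sec:walsh}). Our second theorem describes what $B$ misses in \eqref{eq:tangential}.

\begin{theorem}\label{thm:intro2}
The SDE \eqref{eq:tangential} has a weak solution, and the law of $(X,B)$ is unique. There is a closed subgroup $G$ of the circle such that
\begin{itemize}
\item a strong solution exists if and only if $G$ is trivial;
\item given $B$, the law of $X_t$, $t>0$, is uniform on $|G|$ points if $G$ is finite, and has no atoms otherwise;
\item if $\gamma$ is homogeneous of degree zero, then $G$ is the group of rotations that leave $\gamma$ invariant.
\end{itemize}
The filtration of $(X,B)$ is always generated by an $m$-dimensional Brownian motion.
\end{theorem}

We also find a sharp integral test for the perturbations of a constant $\gamma$ in Example~\ref{ex}.

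\subsection{SDEs with no strong solution in the literature}

\subsubsection{Tanaka's and Walsh's examples}\label{sec:walsh}

At $\lambda=1$, equation \eqref{eq:spiral} reads $\D X=\hat X\,\D B$. A Brownian motion on the real axis solves it, this being Tanaka's equation. So does Walsh's Brownian motion on three equally spaced and equally weighted rays \cite{Wa,IKPY}. Tsirelson \cite{Ts97} proved that the filtration of the latter process is not Brownian. Given $B$, Walsh's process chooses an independent rotation for each excursion, just as $X$ does in Theorem~\ref{thm:intro1}. The difference is that for $\lambda<1$ an excursion spins infinitely often as it leaves the origin.

\subsubsection{Tsirelson's example}

In Tsirelson's equation \cite{Ts75} the noise misses a uniform point of a circle. For the discrete-time version, Yor \cite{Yor} showed that the missing information is governed by a subgroup; see \cite{AUY} for compact groups. There the noise acts by translations, whereas in \eqref{eq:tangential} it acts on the angle by non-linear homeomorphisms. For homogeneous $\gamma$ this action is stationary in logarithmic time, and the alternatives in Theorem~\ref{thm:intro2} parallel Antonov's trichotomy for random circle homeomorphisms \cite{An,Ma}. Our argument does not use stationarity.

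\subsubsection{Scale-invariant examples}

Stroock and Yor \cite{SY} studied a planar equation in which rotational symmetry destroys pathwise uniqueness at the origin. Georgiou, Mijatovi\'c and Wade \cite{GMW} proved uniqueness in law for a class of uniformly elliptic scale-invariant equations with a recurrent origin, using the rapid spinning of excursions. Section~\ref{sec:weak} is a counterpart of their result for the rank-one equation \eqref{eq:spiral}. Recently Luo and Zhao \cite{LZ} treated self-similar drifts with additive noise. They characterise strong solvability by whether the conditional law given the noise is a point mass, and construct a critical drift for which it is not.

\subsection{Brownian filtrations and couplings}

A filtration is \emph{Brownian} if it is generated by a real Brownian motion started from zero. \'Emery and Schachermayer \cite{ES} proved this property for Tsirelson's equation by a coupling on the circle, and \cite{CR} reduces the case $\lambda=0$ to their theorem. \'Emery \cite{Em} gave general criteria, modelled on Vershik's, for filtrations that are known to be Brownian after each positive time. When the origin is recurrent, new information keeps arriving and that hypothesis is not available. Proposition~\ref{prop:baire} is an approximation criterion in the spirit of \cite{Em} which avoids the hypothesis by a Baire category argument.

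To verify the criterion we must correct an angle by changing the sign of $\D B$. This also disturbs the radius, and the disturbance has to be undone before the excursion ends. Alternating synchronous and mirror coupling to steer an integral functional goes back to Ben Arous, Cranston and Kendall \cite{BCK}. The new point is Lemma~\ref{lem:steer}: a logarithmic divergence lets us make the correction with arbitrarily small risk.

\subsection{Application to a control problem}

In the control problem of \cite{CRc}, tangential motion is optimal for radially decreasing costs. The optimal control from the origin constructed in \cite{CR} is not of feedback form. Theorem~\ref{thm:intro2} shows that the projection $I-\hat x\hat x^\top$ is an optimal feedback control.

\subsection{Organisation of the article}

Section~\ref{sec:spiral} proves Theorem~\ref{thm:intro1}, Section~\ref{sec:tangential} proves Theorem~\ref{thm:intro2}, and Section~\ref{sec:control} treats the control problem.

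Filtrations satisfy the usual conditions, and $\FF^X=(\F^X_t)$ is the augmented filtration of $X$. Sigma-algebras are compared up to null sets. We write $\TT=\RR/2\pi\ZZ$, and $|\vartheta|$ for the distance from $\vartheta\in\TT$ to $0$. A \emph{sign} is a predictable process with values in $\{-1,1\}$.

\section{An SDE with spinning excursions}\label{sec:spiral}

Fix $\lambda\in(0,1)$ and $x\in\CC$, and set
\[
 \delta=\lambda^{-2},\quad \nu=2-\delta,\quad \kappa=\sqrt{\delta-1},\quad c=\kappa\delta/2>0 .
\]
The coefficient of \eqref{eq:spiral} is $\Sigma(x)=\lambda(1+i\kappa)\hat x$. Define the rescaled radius $R$ and, on $\{R>0\}$, the $\TT$-valued \emph{phase} $\Theta$ by
\begin{equation}\label{eq:polar}
 X=\lambda R^{1+i\kappa}e^{i\Theta}.
\end{equation}

The \emph{Bessel process driven by $B$} is the non-negative process $R$ whose square is the pathwise unique strong solution of $\D Z=2\sqrt Z\,\D B+\delta\,\D t$. We use the following standard facts \cite[Chapter XI]{RY}. It satisfies $\D R=\D B+\frac{\delta-1}{2R}\D t$, is unbounded, and spends zero time at $0$. It hits $0$ at a positive time if and only if $\delta<2$, and then does so almost surely. From $r\in(0,r')$ it reaches $r'$ before $0$ with probability $(r/r')^{\nu^+}$, where $\nu^+=\max(\nu,0)$. An \emph{excursion interval} is a component of $\{R>0\}$, possibly unbounded, whose left endpoint is a zero of $R$.

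The following theorem contains Theorem~\ref{thm:intro1}.

\begin{theorem}\label{thm:spiral}
The SDE \eqref{eq:spiral} has a weak solution, and the law of $(X,B)$ is unique. A strong solution exists if and only if $x\ne0$ and $\lambda\le1/\sqrt2$. Moreover:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} $\FF^X$ is Brownian, and the $\FF^X$-Brownian motions that generate it form a residual subset of the space $\mathcal B$ of Section~\ref{sec:criterion}.
\item\label{S2} $R$ is the Bessel process driven by $B$. If one time in each excursion interval is chosen as a measurable function of $B$, then given $B$ the phases at these times are independent and uniform.
\item\label{S3} $X$ is determined by $B$ and these phases. If $x=0$ and $\lambda\le1/\sqrt2$, then $\F^X_t=\F^B_t\vee\sigma(\Theta_s)$ for $0<s\le t$.
\item\label{S4} $X$ is strong Markov.
\end{enumerate}
\end{theorem}

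\subsection{Properties of weak solutions}\label{sec:weak}

\begin{lemma}\label{lem:polar}
For any weak solution, $R$ is the Bessel process driven by $B$, and on each component of $\{R>0\}$,
\begin{equation}\label{eq:phase}
 \D\Theta_t=-cR_t^{-2}\,\D t .
\end{equation}
Conversely, if $R$ is this Bessel process and $\Theta$ is adapted and satisfies \eqref{eq:phase}, then \eqref{eq:polar} satisfies $\D X=\Sigma(X)\,\D B$ while $R>0$.
\end{lemma}

\begin{proof}
It\^o's formula gives $\D|X|^2=2\lambda|X|\,\D B+\D t$, which identifies $R$. While $R>0$ it also gives
\[
 \D\log X=(1+i\kappa)R^{-1}\D B-\tfrac12(1+i\kappa)^2R^{-2}\D t .
\]
Now $\Theta$ is the imaginary part of $\log X$ minus $\kappa\log R$, so \eqref{eq:phase} follows. Conversely, under \eqref{eq:phase}, for $p\in\CC$ and $n\in\ZZ$ the process $N=R^pe^{in\Theta}$ satisfies
\begin{equation}\label{eq:ito}
 \D N=pNR^{-1}\D B+\bigl(\tfrac12p(p-\nu)-inc\bigr)NR^{-2}\D t .
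\end{equation}
The drift vanishes for $p=1+i\kappa$ and $n=1$.
\end{proof}

For $\eps>0$ and $j\ge1$ put
\begin{gather*}
 S_0=\inf\{t\ge0:R_t=0\},\qquad T_j=\inf\{t\ge S_{j-1}:R_t=\eps\},\\
 S_j=\inf\{t\ge T_j:R_t=0\},\qquad \Lambda^\eps=\textstyle\bigcup_{j\ge1}[S_{j-1},T_j).
\end{gather*}
Since $R\le\eps$ on $\Lambda^\eps$, the Lebesgue measure $|\Lambda^\eps\cap[0,t]|$ tends to $0$ with $\eps$, almost surely and in $L^1$.

\begin{proposition}\label{prop:exist}
There is a weak solution satisfying \ref{S2}.
\end{proposition}

\begin{proof}
Let $R$ be driven by $B$, with $R_0=|x|/\lambda$. Enumerate the positive rationals as $(q_k)$, and let $(U_k)$ be independent uniform variables on $\TT$, independent of $B$. In each excursion interval take the least $k$ for which $q_k$ lies in the interval, set $\Theta_{q_k}=U_k$, and extend $\Theta$ by \eqref{eq:phase}. On $[0,S_0)$ start $\Theta$ from the phase of $x$. Define $X$ by \eqref{eq:polar}, with $X=0$ where $R=0$. Then $X$ is continuous, and \ref{S2} holds by translation invariance of the uniform law. In particular, the conditional law of $X|_{[0,t]}$ given $B$ depends only on $B|_{[0,t]}$. So $B$ is a Brownian motion in $\FF^{X,B}$.

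By Lemma~\ref{lem:polar},
\[
 X_t-x-\int_0^t\ind_{\{s\notin\Lambda^\eps\}}\Sigma(X_s)\,\D B_s=\sum_{j:T_j\le t}X_{T_j}+E^\eps,\qquad |E^\eps|\le\eps .
\]
Given $B$, the $X_{T_j}$ are independent and centred, with modulus $\lambda\eps$. Hence the sum has second moment
\[
 \lambda^2\eps^2\,\EE\#\{j:T_j\le t\}\le\lambda^2\,\EE\int_0^t\ind_{\Lambda^\eps}\,\D(R^2)=\EE|\Lambda^\eps\cap[0,t]| .
\]
Letting $\eps\to0$ gives \eqref{eq:spiral}.
\end{proof}

\begin{lemma}\label{lem:uniform}
For any weak solution, on $\{S_{j-1}<\infty\}$ the phase $\Theta_{T_j}$ is uniform and independent of $\F_{S_{j-1}}$.
\end{lemma}

\begin{proof}
Write $S=S_{j-1}$ and $T=T_j$. Fix an integer $n\ne0$ and let $p=\nu/2+\sqrt{\nu^2/4+2inc}$, with the principal square root. Since $nc\ne0$, we have $\re p>\nu^+$. Set $N=R^pe^{in\Theta}$, with $N=0$ where $R=0$. Then $N$ is continuous, and by \eqref{eq:ito} it is a local martingale while $R>0$.

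Take $\eps'<\eps$. Let $T'_k$ be the successive times after $S$ at which $R$ reaches $\eps'$ from $0$, and let $S'_k$ be the first zero after $T_k'$. Then
\[
 N_T=\sum_k\ind_{\{T'_k<T\}}N_{S'_k\wedge T}.
\]
The number of $k$ with $T_k'<T$ is geometric with mean $(\eps/\eps')^{\nu^+}$, independently of $\F_S$. As $N$ is bounded on $[S,T]$, optional stopping on each $[T'_k,S'_k\wedge T]$ gives
\[
 \bigl|\EE[N_T\mid\F_S]\bigr|\le(\eps')^{\re p}(\eps/\eps')^{\nu^+}.
\]
Let $\eps'\to0$. Since $N_T=\eps^pe^{in\Theta_T}$, we get $\EE[e^{in\Theta_T}\mid\F_S]=0$ for every $n\neq0$.
\end{proof}

\begin{corollary}\label{cor:unique}
The law of $(X,B)$ is unique, and $B$ is adapted to $\FF^X$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:polar}, $X|_{[0,S_0]}$ is a fixed function of $B$, and the piece of $X$ on $[T_j,S_j]$ is a fixed function of $\Theta_{T_j}$ and $B_{T_j+\cdot}-B_{T_j}$. By Lemma~\ref{lem:uniform}, each piece is independent of the earlier ones and has a law that does not depend on the solution. The concatenation $X^\eps$ of the pieces, obtained by deleting $\Lambda^\eps$ from the time axis, therefore has a unique law. Since $|\Lambda^\eps\cap[0,t]|\to0$ and $X$ is continuous, $X^\eps_t\to X_t$ for each $t$. Thus the law of $X$ is unique. Finally, $B=\int\overline{\Sigma(X)}\,\D X$.
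\end{proof}

\subsection{A criterion for a filtration to be Brownian}\label{sec:criterion}

Let $\FF$ be a filtration with $L^2(\F_\infty)$ separable. Let $\mathcal B$ be the set of real $\FF$-Brownian motions started from zero, with the metric
\[
 d(\beta,\beta')^2=\sum_{k\ge1}2^{-k}\,\EE|\beta_k-\beta'_k|^2 .
\]
By Doob's inequality and L\'evy's characterisation, $\mathcal B$ is complete, and convergence in $\mathcal B$ implies locally uniform convergence in probability.

\begin{proposition}\label{prop:baire}
Suppose that there are $\beta^n\in\mathcal B$ such that $\EE[\xi\mid\sigma(\beta^n)]\to\xi$ in $L^2$ for every $\xi\in L^2(\F_\infty)$. Then $\{\beta\in\mathcal B:\FF^\beta=\FF\}$ is residual in $\mathcal B$. In particular, $\FF$ is Brownian.
\end{proposition}

\begin{proof}
For $\xi\in L^2(\F_\infty)$ and $\eps>0$, let $O_{\xi,\eps}$ be the set of $\beta\in\mathcal B$ such that $\|\xi-F(\beta)\|_2<\eps$ for some bounded continuous $F$ on path space. This set is open. Such variables $F(\beta)$ are dense in $L^2(\sigma(\beta))$, so membership depends only on $\sigma(\beta)$, and $\beta^n\in O_{\xi,\eps}$ for large $n$.

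To see that $O_{\xi,\eps}$ is dense, fix $\beta\in\mathcal B$ and an integer $T$. Write $\EE[\beta_T\mid\sigma(\beta^n)]=\int_0^\infty K^n\D\beta^n$ with $K^n$ predictable for $\FF^{\beta^n}$. Conditioning on $\F_T$ shows that $\int_0^TK^n\D\beta^n\to\beta_T$ in $L^2$. Since $|\D\langle\beta,\beta^n\rangle|\le\D t$,
\[
 \EE\int_0^T(1-|K^n_t|)^2\,\D t\le\EE\Bigl|\beta_T-\int_0^TK^n\D\beta^n\Bigr|^2\longrightarrow0 .
\]
So $K^n$ is close to an $\FF^{\beta^n}$-predictable sign. Approximating that sign by a simple process, and taking the sign of the result, we find $\FF^{\beta^n}$-predictable signs $J^n$ with
\[
 \EE\int_0^T|J^n_t-K^n_t|^2\,\D t\to0,
\]
where $J^n$ is constant on the intervals $(t_k,t_{k+1}]$ of a finite deterministic partition of $(0,T]$ and equals $1$ after $T$.

Put $\tilde\beta^n=\int J^n\D\beta^n\in\mathcal B$. Induction along the partition recovers $\beta^n$ from $\tilde\beta^n$. Hence $\sigma(\tilde\beta^n)=\sigma(\beta^n)$, and $\tilde\beta^n\in O_{\xi,\eps}$ for large $n$. Also $\tilde\beta^n_T\to\beta_T$ in $L^2$, so $\limsup_nd(\tilde\beta^n,\beta)^2\le\sum_{k>T}4k2^{-k}$. As $T$ is arbitrary, density follows.

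Intersect the sets $O_{\xi,1/k}$ over $k\ge1$ and a countable dense set of $\xi$. The intersection is residual, hence non-empty by Baire's theorem, and each $\beta$ in it satisfies $\sigma(\beta)=\F_\infty$. The increments of $\beta$ after $t$ are independent of $\F_t$. So a bounded $\F_t$-measurable $\xi=F(\beta)$ equals $\EE[F(\beta)\mid\F_t]$, which is $\F^\beta_t$-measurable.
\end{proof}

\subsection{Steering the phase}

Let $R$ and $R'$ be the Bessel processes driven by $B$ and by $\int H\,\D B$, where $H$ is a sign, both started from $r>0$. By \eqref{eq:phase}, the difference $\Theta'-\Theta$ of two associated phases evolves as
\[
 \Delta_t=\Delta_0+c\int_0^t\bigl(R_s^{-2}-(R'_s)^{-2}\bigr)\D s .
\]

\begin{lemma}\label{lem:steer}
For each $\eta\in(0,1)$ there is $M\in(1,\infty)$ with the following property. For all $r>0$ and $\Delta_0\in\TT$ there are a bounded $\FF^B$-stopping time $\tau$, a sign $H$ on $[0,\tau]$ and an event $A\in\F^B_\tau$, jointly measurable in $(r,\Delta_0,B)$, such that
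\begin{enumerate}[label=\textup{(\roman*)}]
\item $r/M\le R\le Mr$ and $R/2\le R'\le2R$ on $[0,\tau]$;
\item on $A$ we have $R'_\tau=R_\tau$ and $|\Delta_\tau|\le\eta$;
\item $\EE[(R_\tau/r)^\nu;A^c]\le\eta$ and $\PP[A]\ge(1-\eta)M^{-|\nu|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $r=1$, and define the construction for other $r$ by Brownian scaling. Use the clock $s=\int_0^tR^{-2}$, which tends to infinity as $t$ approaches the first zero of $R$ (or infinity, if there is none). In this clock $W=\int R^{-1}\D B$ is a Brownian motion and $\log R=W_s-\nu s/2$. Let $\QQ$ be the law of $W$ that has density
\[
 R^\nu=\exp(\nu W_s-\nu^2s/2)
\]
on each interval $[0,s]$. Under $\QQ$, the process $\tilde W_s=W_s-\nu s$ is a Brownian motion.

Put $y=\log(R'/R)$ and $v=1-He^{-y}$. It\^o's formula gives $\D y=-v\,\D W-\frac\nu2(e^{-2y}-1)\D s$. Since $H^2=1$, this becomes
\begin{equation}\label{eq:y}
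 \D y=-v\,\D\tilde W-\tfrac\nu2v^2\,\D s,\qquad \D\Delta=c(1-e^{-2y})\,\D s .
\end{equation}
Conversely, if $y$ solves \eqref{eq:y} with $y_0=0$, then $Re^y$ is the Bessel process driven by $\int H\,\D B$. Under $\QQ$, therefore, $y$ is a Brownian motion with drift $-\nu/2$ run at speed $v^2$. The construction has two stages, with parameters $0<\ell<b<\log2$.

\emph{Stage 1: moving the phase.} Take $H=1$ when $y\ge\ell$ and $H=-1$ when $y<\ell$. On $[-b,b]$, $v$ is then a function of $y$ that has bounded variation and is bounded below by a positive constant. Nakao's theorem \cite{Na} gives pathwise uniqueness for a one-dimensional SDE with such a diffusion coefficient and a bounded Borel drift. So \eqref{eq:y} has a strong solution up to the exit time $\zeta$ of $y$ from $(-b,b)$, and $\zeta<\infty$ $\QQ$-almost surely.

Let $(L^z)$ be the local times of a Brownian motion with drift $-\nu/2$, started from $0$ and stopped on leaving $(-b,b)$. Their law does not depend on $\ell$. The ratio $(1-e^{-2z})/v(z)^2$ equals $\tanh(z/2)$ for $z<\ell$ and $\coth(z/2)$ for $z\ge\ell$. By the occupation times formula, the real increment $\Delta_\zeta-\Delta_0$ has, under $\QQ$, the law of
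\begin{equation}\label{eq:log}
 c\int_{-b}^{\ell}\tanh(z/2)L^z\,\D z+c\int_\ell^b\coth(z/2)L^z\,\D z .
\end{equation}
Almost surely $z\mapsto L^z$ is continuous and $L^0>0$. Hence \eqref{eq:log} tends to $+\infty$ as $\ell\downarrow0$. Given $b$, choose $\ell$ so that $\QQ[\Delta_\zeta-\Delta_0>2\pi]\ge1-\eta/4$. On this event $\Delta$ hits $0\in\TT$ before $\zeta$, whatever the value of $\Delta_0$. Stage 1 ends at the first such hit. If there is none before $\zeta$, we abort at $\zeta$.

\emph{Stage 2: restoring the radius.} Take $H=-1$ until $y$ hits $0$. Abort if $|y|$ reaches $\log2$, or if clock time $\eta/(3c)$ elapses first. This stage starts with $|y|<b$ and has $v\ge1$. We can therefore choose $b$, before $\ell$, so small that from any such starting point the $\QQ$-probability of aborting is at most $\eta/4$. Since $|1-e^{-2y}|\le3$ for $|y|\le\log2$, the phase difference moves by at most $\eta$ in this stage.

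\emph{Truncation.} Both stages are over by clock time $\zeta'=\zeta+\eta/(3c)$, where $\zeta$ refers to the uninterrupted diffusion of Stage 1 and does not depend on $\Delta_0$. Choose $M$ so that, with $\QQ$-probability at least $1-\eta/2$, we have $\zeta'<M$ and $|\log R|<\log M$ on $[0,\zeta']$. Abort also if the clock reaches $M$ or $|\log R|$ reaches $\log M$.

Let $\tau$ be the original time at which the procedure ends, and let $A$ be the event that it was not aborted. Then $\tau\le M^3$, and (i) and (ii) hold. The clock is bounded at $\tau$, so $\EE[R_\tau^\nu;A^c]=\QQ[A^c]\le\eta$. Likewise $\EE[R_\tau^\nu;A]\ge1-\eta$, and $R_\tau^\nu\le M^{|\nu|}$ gives the rest of (iii).
\end{proof}

\subsection{The filtration is Brownian}

Let $(X,B)$ be the weak solution, with filtration $\FF=\FF^X$.

\begin{proposition}\label{prop:approx}
There are $\beta^n\in\mathcal B$ and $\sigma(\beta^n)$-measurable processes $Y^n$ such that $Y^n_t\to X_t$ in probability for every $t>0$.
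\end{proposition}

\begin{proof}
Fix $\eps>0$. Given a sign $H$, let $\beta=\int H\,\D B$, and let $R'$ be the Bessel process driven by $\beta$ from $R_0$. Define a phase $\Theta'$, satisfying \eqref{eq:phase} with $R'$ in place of $R$, as follows. Before the first zero of $R'$, start it from the phase of $x$. On each excursion interval in which $R'$ reaches $\eps$, set $\Theta'=0$ at the first time it does so. Put $Y=\lambda(R')^{1+i\kappa}e^{i\Theta'}$ where $\Theta'$ has been defined, and $Y=0$ elsewhere. Then $Y$ is $\sigma(\beta)$-measurable and $|Y|\le R'$.

We construct $H$ on successive stochastic intervals. An \emph{attempt} is an application of Lemma~\ref{lem:steer} to the increments of $B$ after a stopping time at which $R=R'>0$, with $\Delta_0$ the current value of $\Theta'-\Theta$. It \emph{succeeds} on the event $A$.

\emph{The case $\delta<2$.} Here $0<\nu<1$. Fix $L>\max(R_0,1)$ and $\rho,\eta\in(0,1)$. Take $M$ from Lemma~\ref{lem:steer} and put $\eps=\rho/(2M)$. Let $H=1$ until the first zero $S_0$ of $R$, so that $Y=X$ on $[0,S_0]$. We now redefine $T_j$ and $S_j$ for $j\ge1$. Cycle $j$ begins at $S_{j-1}$, when $R=R'=0$, and runs as follows.
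\begin{itemize}
\item Take $H=1$ until the time $T_j$ at which $R=R'$ reaches $\eps$.
\item Make an attempt, ending at time $\tau_j$, with success event $A_j$.
\item Take $H=1$ until the first time $S_j$ at which $R\vee R'=0$.
\end{itemize}
In the last step $R$ and $R'$ are driven by the same Brownian motion. By pathwise uniqueness they cannot cross, so $R\vee R'$ is a Bessel process and $S_j<\infty$. The times $T_j-S_{j-1}$ are positive, independent and identically distributed, so $S_j\to\infty$.

Call cycle $j$ \emph{bad} if $A_j$ fails and $R\vee R'$ reaches $\rho$ during $[\tau_j,S_j]$. By parts (i) and (iii) of the lemma,
\begin{equation}\label{eq:bad}
 \PP[\text{cycle $j$ is bad}\mid\F_{T_j}]\le\EE\bigl[(2R_{\tau_j}/\rho)^\nu;A_j^c\mid\F_{T_j}\bigr]\le2\eta(\eps/\rho)^\nu .
\end{equation}
Consider a cycle that is not bad. On $[S_{j-1},\tau_j]$ we have $R\vee R'\le\rho$. If $A_j$ fails, this remains true up to $S_j$. If $A_j$ occurs, then on $[\tau_j,S_j)$ we have $R=R'$, and $\Theta'-\Theta$ is constant and within $\eta$ of $0$. In both cases $|X-Y|\le2\rho+\eta R$ throughout the cycle.

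Let $\zeta_L$ be the hitting time of $L$ by $R$. From time $T_j$, the process $R$ reaches $L$ before $0$, and hence before $S_j$, with probability $(\eps/L)^\nu$. Therefore
\[
 (\eps/L)^\nu\sum_j\PP[T_j<\zeta_L]\le\sum_j\PP[T_j<\zeta_L\le S_j]\le1 .
\]
Combining this with \eqref{eq:bad}, the powers of $\eps$ cancel:
\[
 \PP\Bigl[\sup_{t\le\zeta_L}|X_t-Y_t|>2\rho+\eta L\Bigr]\le2\eta(L/\rho)^\nu .
\]
The choice $L=n$, $\rho=1/n$, $\eta=n^{-3}$ proves the claim, since $\zeta_n\to\infty$.

\emph{The case $\delta\ge2$.} If $x\ne0$, then $R$ never vanishes, and we take $\beta^n=B$ and $Y^n=X$. Suppose $x=0$, and fix $\eta\in(0,1)$. Take $H=1$ until the time $T_1$ at which $R$ reaches $\eps$, and make an attempt. After a success take $H=1$ forever. After a failure take $H=-1$ until $R=R'$, and make a new attempt.

Neither $R$ nor $R'$ returns to $0$. While $H=-1$,
\[
 \D(R-R')=2\,\D B+\tfrac{\delta-1}2\bigl(1/R-1/R'\bigr)\D t .
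\]
The drift points towards $0$, so the two processes meet in finite time. Each attempt succeeds with conditional probability at least $(1-\eta)M^{-|\nu|}$. Hence the time $\tau_*$ of the first success is finite, and $|X_t-Y_t|\le\eta R_t$ for $t\ge\tau_*$.

The procedure after $T_1$ depends only on the uniform variable $\Theta_{T_1}$ and on the independent increments of $B$ after $T_1$. By Brownian scaling, the law of $(\tau_*-T_1)/\eps^2$ does not depend on $\eps$. Thus $\tau_*\to0$ in probability as $\eps\to0$. Take $\eta=1/n$, and then $\eps$ so small that $\PP[\tau_*>1/n]\le1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spiral}]
Existence, uniqueness and \ref{S2} are Proposition~\ref{prop:exist} and Corollary~\ref{cor:unique}. Property \ref{S3} follows from \eqref{eq:phase} and the adaptedness of $B$ to $\FF^X$. By \ref{S2} and \ref{S3}, the solution is strong exactly when there are almost surely no excursion intervals, that is, when $x\ne0$ and $\delta\ge2$. The martingale problem has bounded coefficients and is well posed for every $x$, which implies \ref{S4} by \cite[Theorem 6.2.2]{SV}.

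Bounded continuous functions of finitely many $X_t$, $t>0$, are dense in $L^2(\F^X_\infty)$. By Proposition~\ref{prop:approx}, each of them is an $L^2$ limit of $\sigma(\beta^n)$-measurable variables. So Proposition~\ref{prop:baire} applies and gives \ref{S1}.
\end{proof}

\section{Tangential SDEs with and without strong solutions}\label{sec:tangential}

For a continuous $h:\TT\to\RR^m$, let $\Sym(h)=\{u\in\TT:h(\cdot+u)=h\}$. The following theorem contains Theorem~\ref{thm:intro2}; the homogeneous case is $\gamma_0=0$, $a=1$, $h_r=h$ in \ref{G4}.

\begin{theorem}\label{thm:tangential}
The SDE \eqref{eq:tangential} has a weak solution, and the law of $(X,B)$ is unique. There is a closed subgroup $G$ of $\TT$ with the following properties.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} If $G=\{0\}$, the solution is strong and pathwise unique. Otherwise there is no strong solution.
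\item\label{G2} For $t>0$, the conditional law of $X_t$ given $B$ is almost surely uniform on $|G|$ points if $G$ is finite, and atomless if $G=\TT$.
\item\label{G3} $\F^{X,B}_t=\F^B_t\vee\sigma(X_s)$ for $0<s\le t$, and $\FF^{X,B}$ is generated by an $m$-dimensional Brownian motion.
\item\label{G4} Suppose that $\gamma(re^{i\vartheta})=\gamma_0(r)+a(r)h_r(\vartheta)$, where $\gamma_0$ and the scalar function $a$ are continuous on $(0,\infty)$, and $h_r$ converges uniformly to a continuous $h$ as $r\downarrow0$. If $\int_0^1a(r)^2\,\D r/r<\infty$, then $G=\TT$. Otherwise $G\subseteq\Sym(h)$, with equality if $h_r=h$ for all $r$.
\end{enumerate}
\end{theorem}

\subsection{Properties of weak solutions}

It\^o's formula gives $|X_t|^2=t$. Following \cite{CR}, we pass to logarithmic time. Write
\[
 X_{e^s}=e^{s/2+i\phi_s},\qquad W_s-W_r=\int_{e^r}^{e^s}t^{-1/2}\D B_t,\qquad g_s(\vartheta)=\gamma(e^{s/2+i\vartheta}).
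\]
Then $W$ has Brownian increments, and those up to time $s$ generate $\F^B_{e^s}$. Because the coefficient of \eqref{eq:tangential} is bounded, that equation is equivalent to
\begin{equation}\label{eq:angle}
 \D\phi_s=g_s(\phi_s)\cdot\D W_s,\qquad s\in\RR .
\end{equation}
The function $g_s$ is Lipschitz, locally uniformly in $s$. Hence \eqref{eq:angle} generates a flow of homeomorphisms $\Phi_{r,s}$ of $\TT$, with $\Phi_{r,s}$ a function of the increments of $W$ on $[r,s]$ \cite[Section 4.5]{Ku}. Every solution satisfies $\phi_s=\Phi_{r,s}(\phi_r)$.

\begin{lemma}\label{lem:law}
A weak solution exists. For any weak solution, each $\phi_s$ is uniform, and $(X,B)$ is independent of $\F_0$, with a law that does not depend on the solution.
\end{lemma}

\begin{proof}
Since $|g_s|=1$, we have $\EE[e^{in\phi_s}\mid\F_{e^r}]=e^{in\phi_r}e^{-n^2(s-r)/2}$ for $r<s$. Letting $r\to-\infty$ shows that $\phi_s$ is uniform and independent of $\F_0$. Let $P_s$ be the joint law of $\phi$ and the increments of $W$ on $[s,\infty)$, when \eqref{eq:angle} is started at time $s$ from an independent uniform point. For any weak solution, $P_s$ is thus the conditional law of these processes given $\F_0$. Letting $s\to-\infty$ gives uniqueness and independence. The same formula shows that the laws $P_s$ are consistent, and their projective limit is a weak solution.
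\end{proof}

\begin{lemma}\label{lem:offset}
Let $X,X'$ be solutions on the same filtered space, driven by the same $B$. Then
\[
 u(X,X')=\lim_{s\to-\infty}(\phi'_s-\phi_s)\in\TT
\]
exists almost surely and is $\F_0$-measurable. For each $t>0$, the events $\{u(X,X')=0\}$ and $\{X_t=X'_t\}$ agree almost surely. Moreover,
\begin{equation}\label{eq:energy}
 \EE\int_\RR|g_s(\phi'_s)-g_s(\phi_s)|^2\,\D s\le4\pi^2 .
\end{equation}
\end{lemma}

\begin{proof}
The flow is injective, so $\phi$ and $\phi'$ either coincide or never meet. The representative $V_s\in[0,2\pi)$ of $\phi'_s-\phi_s$ is therefore continuous, with $\D V=(g_s(\phi')-g_s(\phi))\cdot\D W$. It is a bounded martingale indexed by $\RR$, which gives \eqref{eq:energy}. By backward martingale convergence, $V_s\to V_{-\infty}=\EE[V_0\mid\F_0]$ as $s\to-\infty$. Since $0\le V_0<2\pi$, we have $V_{-\infty}<2\pi$ almost surely, and $V_0=0$ almost surely on $\{V_{-\infty}=0\}$. The assertion about events follows.
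\end{proof}

Let $X^1,X^2,X^3$ be copies of the solution that are conditionally independent given $B$. The conditional law of $X^j|_{[0,t]}$ given $B$ depends only on $B|_{[0,t]}$. So, as in the Yamada--Watanabe construction, all three are solutions in their joint filtration. Put $u_{jk}=u(X^j,X^k)$, and let $\mu$ be the law of $u_{12}$.

\begin{proposition}\label{prop:group}
The variable $u_{12}$ is independent of $(X^1,B)$, and $\mu$ is the Haar probability measure of a closed subgroup $G$ of $\TT$.
\end{proposition}

\begin{proof}
The variables $u_{12}$ and $u_{13}$ are $\F_0$-measurable, hence independent of $(X^1,B)$ by Lemma~\ref{lem:law}. They are also conditionally independent given $(X^1,B)$. So they are independent, each with law $\mu$. But $u_{13}-u_{12}=u_{23}$ has law $\mu$ too. The Fourier coefficients of $\mu$ thus satisfy $\hat\mu(n)=|\hat\mu(n)|^2$, and each is $0$ or $1$. The set $\{n:\hat\mu(n)=1\}$ is a subgroup $k\ZZ$. Hence $\mu$ is uniform on the subgroup of order $k$ if $k\ge1$, and on $\TT$ if $k=0$.
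\end{proof}

\subsection{Existence and non-existence of strong solutions}

\begin{proof}[Proof of Theorem~\ref{thm:tangential}]
Existence and uniqueness are Lemma~\ref{lem:law}. Let $\mathsf m_t$ be the conditional law of $X^1_t$ given $B$. By Lemma~\ref{lem:offset} and Proposition~\ref{prop:group},
\[
 \mathsf m_t(\{X^1_t\})=\PP[X^2_t=X^1_t\mid X^1,B]=\mu(\{0\})\quad\text{almost surely.}
\]
So $\mathsf m_t$-almost every point has mass $1/|G|$, read as $0$ when $G=\TT$. This is \ref{G2}. The measure $\mathsf m_t$ is $\F^B_t$-measurable, and it is a point mass exactly when $G=\{0\}$. In that case every solution is the same adapted function of $B$, by uniqueness of the joint law. This proves \ref{G1}.

The first part of \ref{G3} holds because the flow is invertible. For the second, choose a Borel field $O(x)$ of orthogonal matrices with first row $\gamma(x)$, and set $\tilde B=\int O(X)\,\D B$. Then $\FF^{X,B}=\FF^{X,\tilde B}$, and $(X,\tilde B)$ solves \eqref{eq:tangential} with $\gamma=(1,0,\dots,0)$. By Lemma~\ref{lem:law}, $(X,\tilde B^1)$ is the solution of \eqref{eq:spiral} with $\lambda=0$, and it is independent of $(\tilde B^2,\dots,\tilde B^m)$. The process $\tilde B^1$ is adapted to $\FF^X$, and by \cite[Theorem 1.1]{CR} some Brownian motion $\beta$ generates $\FF^X$. Therefore $(\beta,\tilde B^2,\dots,\tilde B^m)$ generates $\FF^{X,B}$.

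For \ref{G4}, put $r(s)=e^{s/2}$, so that $\D s=2\,\D r/r$. Suppose first that the integral converges. For $s<0$ set
\[
 U_s=\phi_s+\int_s^0\gamma_0(r(q))\cdot\D W_q=\phi_0-\int_s^0a(r(q))\,h_{r(q)}(\phi_q)\cdot\D W_q .
\]
The second expression shows that $U_s$ converges in probability to some $U$ as $s\to-\infty$. The first shows that $U_s$ is uniform and independent of the increments of $W$ after $s$. So $U$ is uniform and independent of $B$. For the copies $X^1,X^2$, the corresponding variables $U^1,U^2$ are then independent and uniform, and $u_{12}=U^2-U^1$. Thus $G=\TT$.

Suppose instead that the integral diverges. We have $\phi^2_s-\phi^1_s\to u_{12}$, and $\phi^1_s$ is uniform and independent of $u_{12}$. Hence, as $s\to-\infty$,
\[
 \EE\bigl|h_{r(s)}(\phi^2_s)-h_{r(s)}(\phi^1_s)\bigr|^2\longrightarrow\int_G\int_\TT|h(\vartheta+u)-h(\vartheta)|^2\,\frac{\D\vartheta}{2\pi}\,\mu(\D u).
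\]
By \eqref{eq:energy}, the left-hand side multiplied by $a(r(s))^2$ is integrable in $s$. The limit must therefore be zero, and continuity gives $G\subseteq\Sym(h)$.

Finally, let $h_r=h$ for all $r$ and take $u\in\Sym(h)$. Then $(e^{iu}X^2,B)$ is a weak solution, so $(X^1,e^{iu}X^2)$ has the same law as $(X^1,X^2)$. Hence $\mu$ is invariant under translation by $u$, and $u\in G$.
\end{proof}

\begin{example}\label{ex}
For $\gamma(re^{i\vartheta})=(\cos k\vartheta,\sin k\vartheta)$ with $k\ge1$, the group $G$ has order $k$. So every closed subgroup of $\TT$ occurs. Next, let $\alpha>0$, $a(r)=(2+|\log r|)^{-\alpha}$ and
\[
 \gamma(re^{i\vartheta})=\bigl(\sqrt{1-a(r)^2},\ a(r)\cos\vartheta,\ a(r)\sin\vartheta\bigr).
\]
This field tends at the origin to the constant field of Cox and Robinson. A strong solution exists if and only if $\alpha\le1/2$. For $\alpha>1/2$ we have $G=\TT$.
\end{example}

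\section{Application to stochastic control of martingales}\label{sec:control}

Let $B$ be a planar Brownian motion and fix $L>0$. A control is an $\FF^B$-progressive process $\Gamma$ of $2\times2$ matrices with $\operatorname{tr}(\Gamma\Gamma^\top)=1$. The problem of \cite{CRc}, started from the origin, is to find
\[
 v(0)=\inf_\Gamma\EE\int_0^{\tau}f(|X_t|)\,\D t,\qquad X=\int\Gamma\,\D B,\quad\tau=\inf\{t:|X_t|=L\}.
\]
A \emph{feedback control} has the form $\Gamma_t=\Pi(X_t)$, where $\Pi$ is Borel and $X$ is a strong solution of $\D X=\Pi(X)\,\D B$.

Cox and Robinson \cite[Section 4.2]{CR} ask whether the value can be attained by a feedback control. They show that one with deterministically increasing radius must come from a strong solution of an equation of the form \eqref{eq:tangential}. We now give such a control. The value in the next statement is due to \cite{CRc,CR}; its attainment by feedback is new.

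\begin{corollary}
Let $\Pi(x)=I-\hat x\hat x^\top$. The SDE $\D X=\Pi(X)\,\D B$, $X_0=0$, has a pathwise unique strong solution, and $|X_t|=\sqrt t$. If $f:(0,L)\to[0,\infty)$ is continuous and non-increasing, with $f(0)=f(0+)$, then this feedback control is optimal, and $v(0)=2\int_0^Lrf(r)\,\D r$.
\end{corollary}

\begin{proof}
The equation is \eqref{eq:tangential} with $\gamma(re^{i\vartheta})=(-\sin\vartheta,\cos\vartheta)$. This field has no rotational symmetry, so \ref{G4} and \ref{G1} give the first assertion. The cost of the control is $\int_0^{L^2}f(\sqrt t)\,\D t=2\int_0^Lrf(r)\,\D r$.

For any control, $|X_t|^2-t$ is a martingale and $\EE\tau=L^2$. Let $f_n=f\wedge n$ and $F_n(z)=\int_z^{L^2}f_n(\sqrt w)\,\D w$, which is convex and $C^1$. By the It\^o--Tanaka formula, $F_n(|X_t|^2)+\int_0^tf_n(|X_s|)\,\D s$ is a submartingale up to $\tau$. So the cost is at least $F_n(0)$. Let $n\to\infty$.
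\end{proof}

This covers the singular regime $\int_0f(r)\,\D r=\infty$, $\int_0rf(r)\,\D r<\infty$ that motivates \cite{CR}. We do not address attainment by feedback for non-monotone costs, where optimal controls switch between radial and tangential motion.

\end{document}
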